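\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\aaaa}{{\mathbb A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\srG}{{\mathscr G}}
\newcommand{\srS}{{\mathscr S}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
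\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Twistor space for wild harmonic bundles]{Twistor space for wild harmonic bundles on an open curve, and its real sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic bundle, Hecke transformation, Irregular singularity, Mixed twistor structure, Nahm's equations, Stokes filtration, Twistor space}
\subjclass[2020]{Primary 14D21; Secondary 32J25, 34M40, 53C28}

\begin{document}

\begin{abstract}
Simpson constructed a Deligne-Hitchin space for an open curve, in which generic tame harmonic bundles give preferred sections whose formal neighborhoods carry mixed twistor structures. We extend this to all wild harmonic bundles, with no genericity hypothesis. We then prove a converse: a real section near a preferred one comes from a harmonic bundle if and only if the solutions of Nahm's equations defined by its residues exist on a fixed half-line. For an irreducible harmonic bundle, this holds for all nearby real sections exactly when the KMS spectrum has no multiplicities.
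\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $\overline X$, a nonempty finite subset $D$, and a basepoint $x$ in $X=\overline X-D$. A harmonic bundle $(E,\partial,\overline\partial,\varphi,\varphi^\dagger,h)$ on $X$ is {\em wild} if the characteristic polynomial of $\varphi$ is meromorphic along $D$. The polar terms of order greater than one in the eigenvalues make up its {\em irregular class} $\Theta$, and the bundle is tame when $\Theta=0$. For each $\lambda\in\aaaa^1$ there is a holomorphic bundle $E^\lambda=(E,\overline\partial+\lambda\varphi^\dagger)$ with $\lambda$-connection $\lambda\partial+\varphi$. A twistor space is a family of moduli spaces over $\pp^1$ in which these objects trace out a holomorphic {\em preferred section}.

For a compact curve the theory has two halves \cite{Hitchin,HKLR}. Preferred sections are real and their normal bundles have weight $1$. Conversely, any real section close to a preferred one is preferred, so that the twistor space recovers the solutions of Hitchin's equations.

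Simpson developed the first half for open curves, in rank $1$ \cite{weight2}, rank $2$ \cite{tgps} and arbitrary rank \cite{open}. In \cite[Theorem 1.1]{open} the harmonic bundle is tame, its spectral curve is irreducible, and its KMS spectrum (the collection of pairs formed by a parabolic level and a residual eigenvalue) has no multiplicities. Our first result removes all three conditions.

\begin{theorem}\label{main}
For every rank $r$ and every irregular class $\Theta$, ramified or not, there is a smooth non-separated \'etale analytic groupoid
$$(\widetilde M_{\rm DH},\srG_{\rm DH})\rightarrow\pp^1$$
with an antiholomorphic involution $\sigma$ covering the antipodal map. Its two charts parametrize framed filtered meromorphic $\lambda$-connections on $X$ and on the conjugate curve, up to Hecke transformations along $D$. Let $E$ be any wild harmonic bundle of class $\Theta$, with a unitary frame at $x$.
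\begin{enumerate}
\item $E$ defines a real, i.e.\ $\sigma$-invariant, section $\rho$, from which $E$ can be recovered. This section has a separated smooth neighborhood $M$.
\item The normal bundle of $\rho$ is a mixed twistor structure with weights between $0$ and $2j$, where $j$ is the largest size of a Jordan block of the graded residues.
\item The formal completion of $M$ along $\rho$ has a canonical multiplicative weight filtration, making it an inverse limit of mixed twistor structures.
\end{enumerate}
\end{theorem}

Our second result supplies the other half of the theory. The real sections near $\rho$ form a real analytic manifold $\srS_\rr$. A section $s$ attaches a vector bundle $F_y(s)$ on $\pp^1$ to each $y\in X$. Call a real section {\em harmonic} if all these bundles are trivial; it then defines a harmonic bundle on $X$. Triviality is an open condition for $y$ in a compact set, so the difficulty is at the punctures.

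Each element $u$ of the KMS spectrum of $E$ gives a {\em residual bundle} $V_u(s)$ on $\pp^1$, whose rank is the multiplicity of $u$, together with a map $N_u(s):V_u(s)\to V_u(s)\otimes\Oo(2)$. Let $V_u^t(s)$ be obtained by cutting $V_u(s)$ along the equator and reglueing by $\exp(-tN_u(s)/\lambda)$. This is the twistor form of Nahm's equations \cite{monopoles}: the solution is regular at time $t$ when $V^t_u(s)$ is trivial.

\begin{theorem}\label{converse}
In the situation of Theorem \ref{main}, there are a number $T_0$ and a neighborhood of $\rho$ in $\srS_\rr$ in which the following hold.
\begin{enumerate}
\item A section $s$ is harmonic if and only if $V_u^t(s)$ is trivial for all $u$ and all $t\geq T_0$. Its harmonic bundle is then wild of class $\Theta$. The section $s$ is the preferred section of that bundle, except that at finitely many $\lambda$ it merges filtration steps belonging to KMS elements which have split off from the same $u$.
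\item If the KMS spectrum of $E$ has no multiplicities, then every real section is preferred.
\item If $E$ is irreducible and its KMS spectrum has a multiple element, then the harmonic sections lie in a proper real analytic subset.
\end{enumerate}
\end{theorem}

Thus the multiplicity hypothesis of \cite{open} is unnecessary for constructing preferred sections, but for irreducible $E$ it is exactly the condition under which the converse holds in its classical form. One consequence is that, under this hypothesis, wild harmonic metrics depend real analytically on the Higgs bundle, its residues and its parabolic levels (Corollary \ref{analytic}). For tame Higgs bundles, analytic dependence on the levels was studied by Kim and Wilkin \cite{KimWilkin}.

The construction in Theorem \ref{main} follows the plan of \cite{open}. Its analytic input is the theory of Mochizuki and Sabbah \cite{tame,wild,Sabbah}, recalled in Theorems \ref{prolong} and \ref{hodge}. The weight $1$ part reflects the hyperk\"ahler metrics of Biquard and Boalch \cite{BiquardBoalch}, whose description by Stokes data appears in \cite{GMN}. In any dimension, Bakker, Brunebarbe and Tsimerman \cite{BBT} put mixed twistor structures on deformation rings of local systems, using tame purely imaginary variations, and construct a Deligne-Hitchin space near the quasi-unipotent locus.

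Nahm's equations are a familiar local model at a puncture \cite{Kronheimer,GukovWitten}, and the approximation of a single wild harmonic bundle by its model is due to Mochizuki \cite{wild,terp}; see also \cite{SabbahWild}. Theorem \ref{converse} needs an approximation which is uniform in $s$, and which applies to sections that are not harmonic and have no KMS spectrum. Certain real sections on punctured spheres with small weights are identified with twistor lines in \cite{HHM,Universal}. Non-preferred real sections for compact curves, necessarily far from the preferred ones, were found in \cite{BHR}. We treat only curves, and $\Theta$ stays fixed throughout.

\section{Connections, Stokes data and harmonic bundles}

\subsection{Filtered $\lambda$-connections}

At each $p\in D$ fix a $d$-th root $z$ of a local coordinate, and let $\Gamma=\mu_d$ be the Galois group. Local objects at $p$ are always pulled back to the $z$-disc, and $p$ is usually omitted from the notation. For $q\in z^{-1}\cc[z^{-1}]$ put $\dot q=z\,dq/dz$, and let $\Gamma_q$ be the stabilizer of $q$, of order $d_q$.

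An {\em irregular class} $\Theta$ is a $\Gamma$-invariant unordered list $q_1,\ldots,q_r$ at each puncture. Put $Q={\rm diag}(q_i)$. A harmonic bundle has class $\Theta$ if the eigenvalues of $\varphi(z\partial_z)$ are $\dot q_i+O(1)$. Every wild harmonic bundle has a class, for $d=r!$.

Let $B$ be an analytic space with a function $\lambda$. A {\em filtered $\lambda$-connection} $(F,\nabla,P)$ over $B$ consists of a locally free $\Oo_{B\times\overline X}(*D)$-module of rank $r$, a relative $\lambda$-connection, and a filtration $(P_a)_{a\in\rr}$ by lattices on each $z$-disc. Locally on $B$ we require an {\em adapted frame} $v=(v_1,\ldots,v_r)$ with constant real {\em levels} $a_i$. This means:
\begin{itemize}
\item $\Gamma$ permutes the triples $(v_i,q_i,a_i)$, and $\Gamma_{q_i}$ fixes $v_i$;
\item $P_a$ is generated by the $z^nv_i$ with $a_i-n\leq a$;
\item $\nabla_{z\partial_z}v=v(\dot Q+A)$, where $A$ preserves the filtration.
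\end{itemize}
These are the good filtered $\lambda$-flat bundles of \cite{wild}. For $\Theta=0$ and $d=1$ they are parabolic logarithmic $\lambda$-connections. A {\em framing} is a basis of $F_x$.

Split matrices into diagonal and off-diagonal blocks according to the distinct $q$. For off-diagonal $Y$, the connection is block diagonal in the frame $v(1+Y)$ if and only if
\begin{equation}\label{split}
\lambda z\partial_zY+[\dot Q,Y]=-A^{\rm off}-(AY)^{\rm off}+Y(A+AY)^{\rm dg}.
\end{equation}
The inverse of $\ad\dot Q$ on off-diagonal matrices is divisible by $z$. So \eqref{split} has a unique formal solution in $P_{-1}\End$, and it converges when $\lambda=0$. This gives the canonical decomposition of the formal completion of $F$ into filtered summands indexed by $q$.

Let $\widehat F_q$ be the $\Gamma_q$-invariant part of the $q$-th summand. The operator $R=\nabla_{z\partial_z}-\dot q$ preserves its filtration. The {\em spectrum} at a point of $B$ is the set of triples $(q,a,\alpha)$ such that $\alpha$ is an eigenvalue of the graded residue, that is, of $R$ on $\gr^P_a\widehat F_q$. The group $\Gamma$ acts on the spectrum through $q$, and $\zz$ acts with generator $(q,a,\alpha)\mapsto(q,a+d_q,\alpha-d_q\lambda)$.

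\begin{hypothesis}\label{hyp}
The moduli problem consists of those $(F,\nabla,P)$ for which an endomorphism is zero as soon as it either vanishes at $x$, or induces zero on $\gr^P$ at all punctures.
\end{hypothesis}

This will impose no condition on harmonic bundles. Taking $\Gamma$-invariants near $D$, define sheaves on $\overline X$ by
$$C^1=P_0\End(F)\otimes\Omega^1(\log D),\qquad C^0=\{g\in P_0\End(F):\nabla g\in C^1\},$$
and complexes $C=[C^0\to C^1]$ and $C_x=[C^0(-x)\to C^1]$.

\begin{proposition}\label{moduli}
Framed objects satisfying Hypothesis \ref{hyp} have a fine moduli space $\widetilde M_{\rm Hod}(X)$. It is a possibly non-separated complex manifold, smooth over $\aaaa^1$, with relative tangent space $\hh^1(C_x)$.
\end{proposition}
\begin{proof}
We take the disjoint union over the possible levels, so fix them. In an adapted frame, $C^0$ is the algebra of $g\in P_0\End$ with $[\dot Q,g]\in P_0\End$. It is independent of $A$ and $\lambda$, and its units are the changes of adapted frame. An object is therefore a vector bundle with a reduction of structure group over a finite subscheme, and a $\lambda$-connection with prescribed polar part. These form an algebraic stack locally of finite type.

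Objects deform locally on $\overline X$, also in the $\lambda$ direction, by lifting the matrix $A$. So the complex $C_x$ governs framed deformations relative to $\lambda$. By Serre duality, $\hh^2(C_x)=\hh^2(C)$ is dual to the space of horizontal sections of $P_{<0}\End(F)$. Hypothesis \ref{hyp} thus says that $\hh^0(C_x)=\hh^2(C_x)=0$. This condition is open and gives smoothness.

Morphisms between two families are represented by a linear scheme. Near a point where the families are isomorphic, evaluation at $x$ embeds this scheme in the space of matrices. The framed stack is thus an algebraic space whose diagonal is an immersion, and we take its analytification.
\end{proof}

\subsection{Stokes local systems with flags}

Suppose $B$ is a manifold on which $\lambda$ is invertible, and let $L$ be the family of local systems of flat sections. On the circle of directions of $z$, let $L_{\leq q}$ consist of the $f$ such that $e^{q/\lambda}f$ has moderate growth. This is the Stokes filtration. It is locally split, for the order in which $q\leq\tilde q$ when $e^{-(q-\tilde q)/\lambda}$ has moderate growth. A {\em Stokes local system} is a family of local systems with such $\Gamma$-equivariant filtrations, the graded ranks being given by $\Theta$. We regard $\gr_qL$ as a local system on $S^1/\Gamma_q$.

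Near $b\in B$, the bundle $\gr_qL$ is the sum of the spectral summands of its monodromy, indexed by the eigenvalues at $b$. A germ of {\em flag structure} is a $\Gamma$-equivariant choice, in each summand, of a flag of monodromy-invariant subbundles. The flags need not be complete and their steps carry no indices. Such a germ induces one at every nearby point, by intersecting with the finer summands and deleting repetitions. This defines the sheaf of flag structures on $B$.

\subsection{Harmonic bundles}

\begin{lemma}\label{basic}
Consider a harmonic bundle of rank $r$, and write $\varphi=\phi\,d\zeta$ in a coordinate $\zeta$.
\begin{enumerate}
\item If $f$ is a horizontal section of $E^\lambda$, then $\log|f|$ is subharmonic. If $|f|$ is constant, then $f$ is parallel and killed by $\varphi$ and $\varphi^\dagger$. For $\lambda\neq0$ we have $|\partial_\zeta\log|f|^2|\leq(|\lambda|+|\lambda|^{-1})|\phi|$.
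\item If the eigenvalues of $\phi$ are bounded by $\kappa$ on a disc of radius $\varrho$, then $|\phi|\leq C_r(\kappa+1/\varrho)$ at the center.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda\neq0$ we have $\partial_\zeta f=-\lambda^{-1}\phi f$ and $\overline\partial_\zeta f=-\lambda\phi^*f$. Hence
\begin{align*}
\partial_\zeta|f|^2&=-(\lambda^{-1}+\overline\lambda)\langle\phi f,f\rangle,\\
\overline\partial_\zeta\partial_\zeta|f|^2&=(1+|\lambda|^2)\bigl(|\lambda|^{-2}|\phi f|^2+|\phi^*f|^2\bigr).
\end{align*}
For $\lambda=0$ the second formula reads $|\partial_\zeta f|^2+|\phi^*f|^2$. Part (1) follows by Cauchy-Schwarz. Part (2) is Simpson's interior estimate \cite[Lemma 2.7]{hbls}, applied after rescaling the disc of radius $\min(\varrho,1/\kappa)$ to the unit disc.
\end{proof}

\subsection{KMS spectrum}

For $u=(q,a,\alpha)$ put
$$\fp_\lambda(u)=a+2\re(\lambda\overline\alpha),\qquad \fe_\lambda(u)=\alpha-a\lambda-\overline\alpha\lambda^2.$$

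\begin{theorem}[{Mochizuki \cite[\S7.4 and Theorem 11.1.2]{wild}}]\label{prolong}
Let $E$ be a wild harmonic bundle of class $\Theta$.
\begin{enumerate}
\item The sections of $E^\lambda$ with norm $O(|z|^{-a-\epsilon})$ for all $\epsilon>0$ form the lattices $P_a$ of a filtered $\lambda$-connection ${\mathcal P}E^\lambda$ of class $(1+|\lambda|^2)\Theta$. The spectrum of ${\mathcal P}E^0$ is called the {\em KMS spectrum}.
\item Near any $\lambda_0\in\aaaa^1$, the family $(E^\lambda)$ extends to a filtered $\lambda$-connection $\Qq^{(\lambda_0)}$ of class $\Theta$. Its spectrum consists of the $(q,\fp_{\lambda_0}(u),\fe_\lambda(u))$, for $u=(q,a,\alpha)$ in the KMS spectrum, with the same multiplicities.
\item The fiber of $\Qq^{(0)}$ at $0$ is ${\mathcal P}E^0$. The fiber of $\Qq^{(\lambda_0)}$ at $\lambda\neq0$ has the same Stokes filtration as ${\mathcal P}E^\lambda$, and for $\lambda=\lambda_0$ the same filtered regular parts $(\widehat F_q,R,P)$.
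\end{enumerate}
These constructions are functorial and compatible with duals.
\end{theorem}

In particular, the Stokes filtration of $\Qq^{(\lambda_0)}$ at $\lambda$ is given by
\begin{equation}\label{growth}
f\in L_{\leq q}\iff |e^{q/\lambda+\lambda\overline q}f|_h\ \text{ has moderate growth.}
\end{equation}
Call $\lambda\in\Gm$ {\em resonant} if $\fe_\lambda(u)=\fe_\lambda(u')$ for two distinct KMS elements with the same puncture and the same $q$. The set $\Lambda$ of resonant values is closed and discrete in $\Gm$, and is stable under $\sigma(\lambda)=-1/\overline\lambda$.

\section{The Hecke gauge groupoid}

\subsection{Shifts of levels}

A {\em shift} of $(F,\nabla,P)$ at $b\in B$ is a $(\zz\times\Gamma)$-invariant real function $c$ on the spectrum at $b$, such that $a+c(q,a,\alpha)$ is strictly increasing in $a$ for each fixed $(q,\alpha)$.

A shift defines a new filtration $P^c$ near $b$, as follows. Take $k>\max|c|$ and decompose the vector bundle $P_{a+k}\widehat F_q/P_{a-k}\widehat F_q$ according to the eigenvalues $\alpha$ of $R$ at $b$. In the summand of $\alpha$, take the union of the steps $P_{a'}$ with $a'+c(q,a',\alpha)\leq a$. Define $P^c_a\widehat F_q$ to be the preimage of the sum of these subbundles.

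The spectral summands of $\gr^{P^c}$ are those of $\gr^P$, placed at their new levels. Lifting bases of them and truncating at high order gives an adapted frame for $P^c$. An endomorphism of $(F,\nabla)$ respects the spectral summands, so Hypothesis \ref{hyp} is preserved.

The spectrum at a point near $b$ specializes to the spectrum at $b$. The pullback of $c$ is again a shift, since only finitely many pairs modulo $\zz$ have to be checked, and distinct eigenvalues remain distinct. It defines the same $P^c$. Shifts compose by addition and can be inverted. They are therefore the arrows of an \'etale groupoid $\srG_{\rm Hod}$ on $\widetilde M_{\rm Hod}(X)$. The Hecke rotations and transpositions of \cite{open} are realized by shifts.

\subsection{The Riemann-Hilbert correspondence}

\begin{proposition}\label{rh}
Over manifolds $B\to\Gm$, the groupoid $(\widetilde M_{\rm Hod}(X),\srG_{\rm Hod})$ represents the sheaf of framed Stokes local systems with flags which have no nonzero endomorphism strictly lowering all the flags.
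\end{proposition}
\begin{proof}
The irregular Riemann-Hilbert correspondence with parameters \cite{Malgrange}, \cite[Chapter 4]{wild} identifies Stokes local systems with the families $(F,\nabla)$ that admit some filtration $P$ locally on $B$. It remains to compare filtrations and flags.

Near $b\in B$, the module $\widehat F_q$ is the completed sum of spectral summands $\widehat F_{q,\alpha}$ of $R$. They have finite rank because $\lambda(b)\neq0$. The map
\begin{equation}\label{flat}
v\mapsto e^{-q/\lambda}z^{-R/\lambda}v
\end{equation}
identifies $\widehat F_{q,\alpha}$ with the summand of $\gr_qL$ for the eigenvalue $\exp(-2\pi i\alpha/d_q\lambda(b))$. On this summand $R$ and the monodromy are holomorphic functions of each other, so they have the same invariant subbundles.

A filtration $P$ amounts to a real-indexed filtration of $\widehat F_{q,\alpha}$ by invariant subbundles, for one $(q,\alpha)$ in each orbit of $\zz\times\Gamma$. Forgetting the indices gives a flag structure. Every flag structure arises locally in this way, and two indexings of the same flags differ by a unique shift. Finally, the first part of Hypothesis \ref{hyp} is automatic for $\lambda\neq0$, and the second part is the stated condition.
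\end{proof}

\subsection{Glueing and the antipodal involution}

On the conjugate curve $X^c$ use the coordinate $\overline z$, the class $\overline\Theta$ and the parameter $\mu=\lambda^{-1}$. Since $\re(\overline q/\mu)=|\lambda|^2\re(q/\lambda)$, Stokes local systems with flags are the same objects for $(X,\Theta,\lambda)$ and for $(X^c,\overline\Theta,\mu)$. Proposition \ref{rh} therefore glues the two Hodge groupoids over $\Gm$. The result is $(\widetilde M_{\rm DH},\srG_{\rm DH})$.

Take the conjugate dual of a framed filtered $\lambda$-connection and multiply its operator by $-1$. This is a framed filtered $\mu$-connection of class $\overline\Theta$ on $X^c$, with $\mu=-\overline\lambda$. On local systems the operation is $L\mapsto\overline L{}^\vee$, whichever chart we start from. It thus defines the involution $\sigma$.

For a section $s$ and $y\in X$, the fibers at $y$ glue to a bundle $F_y(s)$ on $\pp^1$. If $s$ is real, there is a flat perfect sesquilinear pairing between the fibers at $\lambda$ and $\sigma(\lambda)$. It is the standard pairing at $y=x$, so it is Hermitian everywhere. If moreover all $F_y(s)$ are trivial, it gives nondegenerate Hermitian forms on the spaces $H^0(\pp^1,F_y(s))$. They are positive at $x$, and hence everywhere. We obtain a polarized variation of pure twistor structure of weight $0$, which is the same thing as a harmonic bundle \cite[\S3]{twistor}.

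\section{Preferred sections}

\begin{theorem}\label{preferred}
Let $E$ be a wild harmonic bundle with a unitary frame at $x$. The families $\Qq^{(\lambda_0)}$ for $X$ and $X^c$ glue to a real section $\rho$, whose harmonic bundle is $E$. For every $\lambda$, the endomorphism algebra of $\rho(\lambda)$ without its framing is the algebra $\fh$ of endomorphisms of $E$.
\end{theorem}
\begin{proof}
An endomorphism $f$ of the fiber of $\Qq^{(\lambda)}$ at $\lambda$ is also one of ${\mathcal P}E^\lambda$, by Theorem \ref{prolong}(3). Thus $|f|_h=O(|z|^{-\epsilon})$ for all $\epsilon>0$. By Lemma \ref{basic} applied to $\End(E)$, the function $\log|f|_h$ extends subharmonically to $\overline X$. It is therefore constant, and $f\in\fh$. If $f$ induces zero on $\gr^P$ then $|f|_h$ tends to zero at $D$. This verifies both parts of Hypothesis \ref{hyp}.

By Proposition \ref{rh}, to glue the families it suffices to compare their Stokes filtrations and flags. The KMS elements on $X^c$ are the $u^c=(\overline q,-a,\overline\alpha)$. The condition \eqref{growth} is independent of $\lambda_0$ and is the same on $X$ and $X^c$.

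For $\lambda\notin\Lambda$ the flags are trivial, and $\gr_qL$ is a sum of generalized eigenspaces indexed by the KMS elements modulo $\zz$. At $\lambda_0\in\Lambda$, each step of a germ of flag is a subbundle which, for $\lambda\neq\lambda_0$, is a sum of these eigenspaces. The flag is therefore determined by an ordering of the $u$ having a given value of $\fe_{\lambda_0}(u)$. This is the ordering by $\fp_{\lambda_0}(u)$, or equivalently by
$$\fp_{\lambda_0}(u)+\re(\fe_{\lambda_0}(u)/\lambda_0)=\re(\alpha/\lambda_0+\lambda_0\overline\alpha).$$
The last expression is unchanged by $(\lambda_0,u)\mapsto(\lambda_0^{-1},u^c)$. So the families glue. The glueing arrows are unique, whence the cocycle condition.

The metric identifies $\sigma(E^\lambda)$ with the $\mu$-connection of the conjugate harmonic bundle at $\mu=-\overline\lambda$. Compatibility of $\Qq$ with duals shows that $\rho$ is real. By construction $F_y(\rho)=E_y\otimes\Oo_{\pp^1}$, with the pairing $h$.
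\end{proof}

\section{The neighborhood of a preferred section}

A {\em mixed twistor structure} is a bundle on $\pp^1$ with an increasing filtration $W$ by subbundles such that $\gr^W_k$ is a sum of copies of $\Oo(k)$. These form an abelian tensor category \cite{twistor}.

By \cite[Proposition 5.2, Lemma 5.3]{open}, a section of a smooth \'etale analytic groupoid over $\pp^1$ factors through a separated manifold that is \'etale over the groupoid, and this manifold is unique as a germ along the section. Apply this after replacing $\widetilde M_{\rm DH}$ by a disjoint union of coordinate charts. We get the neighborhood $M$ of $\rho$, which completes Theorem \ref{main}(1). We shrink $M$ freely below.

\subsection{Residual bundles}

Near $\rho(\lambda_0)$, identify $M$ with a neighborhood of $\Qq^{(\lambda_0)}$ in $\widetilde M_{\rm Hod}(X)$. Let $\Vv_u$ be the spectral summand of $\gr^P_{\fp_{\lambda_0}(u)}\widehat F_q$ on which the eigenvalues of $R$ are close to $\fe_\lambda(u)$, and put $\Nn_u=R-\fe_\lambda(u)$. Shifts identify these objects for different $\lambda_0$.

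For $\lambda\neq0$, the map \eqref{flat} identifies $\Vv_u$ with a graded piece of a flag in $\gr_qL$. The same holds for $\Vv_{u^c}$ on $X^c$, using the conjugate branch of the logarithm, and this glues the two bundles. Comparing monodromies gives $\lambda^{-1}\Nn_u=-\lambda\Nn_{u^c}$. We obtain on $M$ a bundle $\Vv_u$ and a map $\Nn_u:\Vv_u\to\Vv_u\otimes\Oo(2)$.

Their pullbacks by a section $s$ are the $V_u(s)$ and $N_u(s)$ of the introduction. For $s=\rho$ we write $V_u$ and $N_u$. Summing over all punctures and over the KMS elements modulo $\zz\times\Gamma$, put
$$\fg=\bigoplus_u\End(V_u),\qquad N=\bigoplus_uN_u,\qquad \fc={\rm coker}\bigl(\ad N:\fg\to\fg\otimes\Oo(2)\bigr).$$
Along $\rho$, the graded residue gives a surjection $C\to\fc[-1]$. Its kernel $C_{\min}$ is the usual model for the de Rham complex of the minimal extension of $\End(E)$.

\begin{theorem}[Mochizuki, Sabbah]\label{hodge}
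\begin{enumerate}
\item The map $N_u$ is nilpotent, with Jordan type independent of $\lambda$. With the monodromy weight filtration of $N_u$ centered at $0$, the bundle $V_u$ is a mixed twistor structure.
\item The spaces $\hh^1(C_{\min})$ form a vector bundle on each chart. Glued through their identification with Betti cohomology at general $\lambda$, they give a pure twistor structure $H$ of weight $1$.
\end{enumerate}
\end{theorem}

Part (1) is the limit mixed twistor theorem \cite[Chapter 12]{tame}, combined with the reduction from wild to tame \cite[\S11.2]{wild}; both are reviewed in \cite[\S6]{terp}. Part (2) is the Hodge theorem for wild harmonic bundles on curves \cite[\S\S8.4, 18.2]{wild}, due to \cite{Sabbah,tame} in the tame case. Concretely, the $L^2$ harmonic $1$-forms trivialize the bundle on each chart, and the two Betti classes of a harmonic form differ by the factor $\lambda$.

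\subsection{The normal bundle}

By Theorem \ref{hodge}(1), $\fc$ is a mixed twistor structure. A Jordan block of $\ad N$ of size $k+1$ contributes a line of weight $k+2$, so the weights lie between $2$ and $2j$. Put
$$K=\ker\bigl(\fc\to\fh^\vee\otimes\Oo(2)\bigr),\qquad \xi\mapsto\Bigl(f\mapsto\sum_u d_q^{-1}\tr(f\xi_u)\Bigr).$$
The map preserves $W$ because $W_1\fc=0$. So $K$ is a mixed twistor structure.

\begin{theorem}\label{normal}
The normal bundle $T_\rho$ is a mixed twistor structure with
$$W_0=(\mathfrak{gl}_r/\fh)\otimes\Oo,\qquad W_1/W_0=H,\qquad T_\rho/W_1=K.$$
\end{theorem}
\begin{proof}
Changes of framing give a map $\mathfrak{gl}_r\otimes\Oo\to T_\rho$. The derivative of the conjugacy class of $\Nn=\bigoplus\Nn_u$ gives a map $T_\rho\to\fc$. Both are defined on all of $\pp^1$. At each $\lambda$ we have $\hh^0(C)=\fh$ and $\hh^2(C)=0$, so the two maps fit into exact sequences
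\begin{gather*}
0\to\fh\to\mathfrak{gl}_r\to\hh^1(C_x)\to\hh^1(C)\to0,\\
0\to\hh^1(C_{\min})\to\hh^1(C)\to\fc_\lambda\to\hh^2(C_{\min})\to0.
\end{gather*}
By Serre duality, $\hh^2(C_{\min})$ is dual to the space of horizontal sections of $P_0\End(F)$ whose graded part lies in $\ker(\ad N)\subset\fg$. Every horizontal section has this property, so the space is $\fh$. The connecting map is the residue pairing which defines $K$. Hence $T_\rho\to\fc$ has image $K$ in every fiber.

Let $W_1$ be its kernel. On each chart $W_1/W_0$ is the bundle $\hh^1(C_{\min})$. For $\lambda\in\Gm-\Lambda$ the flags are trivial, and $C$ is quasi-isomorphic to the meromorphic de Rham complex of $\End(F)$. The derivative of the Riemann-Hilbert map is then the comparison isomorphism with $H^1$ of $(\End L)_{\leq0}$ on the real blow-up of $\overline X$. So the glueing of $W_1/W_0$ is that of Theorem \ref{hodge}(2). For $k\geq2$, let $W_k$ be the preimage of $W_kK$.
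\end{proof}

\subsection{Mixed twistor structure on the completion}\label{completion}

Let $\fm$ be the ideal of $\rho$ in $M$, and put $A_n=\Oo_M/\fm^{n+1}$. Let $I\subset\fm$ be the ideal of the local orbit of $\rho$ under changes of framing. Consider multiplicative filtrations $A_n=W_0\supset W_{-1}\supset\cdots$ by ideals. Call one {\em admissible} if $I\subset W_{-1}$ and if, locally on $\pp^1$, there are identifications $\Vv_u\otimes A_n\cong V_u\otimes A_n$ extending the identity in which
$$\Nn\in W_{-2}(\fg\otimes A_n).$$
Here $\Oo(2)$ is locally trivialized, and the tensor product has the product filtration.

\begin{theorem}\label{formal}
There is a smallest admissible filtration on $A_n$. These filtrations are compatible as $n$ varies and make $A_n$ a mixed twistor structure, with $\fm^k/\fm^{k+1}\cong{\rm Sym}^kT_\rho^\vee$ as filtered bundles.
\end{theorem}
\begin{proof}
Work over a small disc in $\pp^1$, with frames in which $N$ is constant. Complete $N$ to an $\mathfrak{sl}_2$-triple. This grades $\fg$, splitting $W$, with $N$ of degree $-2$. We have $\fg=[N,\fg]\oplus\fs$, where $\fs$ is the centralizer of the opposite nilpotent. The space $\fs$ has a homogeneous basis $\xi_i$ of degrees $k_i\geq0$, while $\ker(\ad N)$ has degrees $\leq0$.

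The Slodowy slice $N+\fs$ is transverse to the conjugacy class of $N$. So the frames extend to $M$ in such a way that
$$\Nn=N+\xi,\qquad \xi=\sum w_i\xi_i,\qquad w_i\in\fm.$$
Let $W$ be the multiplicative filtration generated by $I\subset W_{-1}$ and $w_i\in W_{-2-k_i}$. It is admissible.

We show that it is the smallest one. Let $W'$ be admissible, with $\Nn=N+\eta$ and $\eta\in W'_{-2}$ in other frames. Then $g(N+\eta)=(N+\xi)g$ for some $g\in1+\fg\otimes\fm$, that is,
$$[g,N]-\xi=\xi(g-1)-g\eta.$$
We claim that $g\in W'_0$ and $\xi\in W'_{-2}$ modulo $\fm^k$, for every $k$. This is clear for $k=1$. If it holds for $k$, the right side lies in $W'_{-2}$ modulo $\fm^{k+1}$, since $\xi$, $\eta$ and $g-1$ have coefficients in $\fm$. Project to the graded summands $\fs$ and $[N,\fg]$. Both $\xi$ and $[g,N]$ then lie in $W'_{-2}$ modulo $\fm^{k+1}$. As $\ker(\ad N)\otimes A_n\subset W'_0$, we get $g\in W'_0$ modulo $\fm^{k+1}$. This proves the claim, so $W\subset W'$. In particular the local filtrations $W$ glue.

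Choose a complement $\mathfrak b$ to $\fh$ in $\mathfrak{gl}_r$. Locally $M=\exp(\mathfrak b)\times Z$ for a transversal $Z$ containing $\rho$. The pair $(\Vv,\Nn)$ does not depend on the framing, so we may take the $w_i$ to be functions on $Z$.

The quotient $\fc/K$ is pure of weight $2$. After omitting some $w_i$ with $k_i=0$, the remaining differentials therefore form a basis of $K^\vee$ adapted to the weights. Complete these $w_i$ by functions $y_l$ to relative coordinates on $Z$, and add linear coordinates $x_m$ on $\mathfrak b$. Then $I=(y,w)$, and each omitted function is a combination of the retained $w_i$ modulo $I^2$.

It follows that $W$ is the monomial filtration in which $x_m$, $y_l$, $w_i$ have weights $0$, $-1$, $-2-k_i$. It induces on $\fm^k/\fm^{k+1}$ the filtration of ${\rm Sym}^kT^\vee_\rho$. By Theorem \ref{normal}, each $\gr^W_iA_n$ is a successive extension of copies of $\Oo(i)$, hence a direct sum of them.
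\end{proof}

This completes the proof of Theorem \ref{main}. In the setting of \cite{open}, the ideals $W_{-1}$ and $W_{-2}$ are the ones called $I$ and $J$ there.

\section{Real sections near a puncture}

Since $H^1(\pp^1,T_\rho)=0$, the sections of $M$ near $\rho$ form a complex manifold $\srS$ with tangent space $H^0(T_\rho)$ \cite{Kodaira}. By uniqueness of the germ $M$, the involution $\sigma$ acts on $\srS$. Its fixed locus $\srS_\rr$ is a totally real submanifold of maximal dimension. In this section $s\in\srS_\rr$ is close to $\rho$, and all estimates are uniform in $s$.

\subsection{Gram matrices and the Nahm model}

Fix $\ell>1$ such that the circle $|\lambda|=\ell$ avoids $\Lambda$. Put $\Delta=\{|\lambda|\leq\ell\}$ and $\mathcal A=\Delta\cap\sigma\Delta$. For a matrix function write $\beta^\sigma(\lambda)=\beta(\sigma\lambda)^*$.

Consider a bundle on $\pp^1$ with a perfect Hermitian pairing between antipodal fibers. A holomorphic frame over $\Delta$ has a Gram matrix $G=G^\sigma$ on $\mathcal A$, which is also a transition matrix for the bundle. The bundle is trivial if and only if
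$$G=\beta^\sigma J\beta,$$
with $\beta$ holomorphic and invertible on $\Delta$ and $J$ a constant diagonal matrix of signs. We call it {\em positive} if $J=1$. In that case $\beta$ expresses the frame in a unitary basis of global sections.

Birkhoff factorization near the identity gives the following stability property.
\begin{itemize}
\item[(B)] If $G=\beta^\sigma J\beta$, $G'=G'^\sigma$, and $(\beta^\sigma)^{-1}(G'-G)\beta^{-1}$ is small enough on $\mathcal A$, then $G'=(b\beta)^\sigma J(b\beta)$ with $b$ close to $1$ on $\Delta$.
\end{itemize}

Fix a puncture and put $t=-\log|z|^2$. Let $V(s)=\bigoplus V_u(s)$, the sum being now over representatives of its KMS elements modulo $\zz$. This bundle has rank $r$. Choose frames of the summands over $\Delta$, holomorphic in $s$, and let $\nu$ be the matrix of $\bigoplus N_u(s)/\lambda$. Reality of $s$ gives a pairing on each summand, with total Gram matrix $G$, and $\nu^\sigma G=G\nu$. The reglued bundle $V^t(s)$ has Gram matrix $Ge^{-t\nu}$.

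These bundles form a variation of twistor structure over the punctured $z$-plane, with $\lambda$-connection $\lambda d+\lambda\nu\,dz/z$ and flat frame $z^{-\nu}$. We call it the {\em model}. On any interval of $t$ where it is positive, it is a rotation invariant harmonic bundle, in other words a solution of Nahm's equations.

As $\nu$ is nilpotent for $s=\rho$, for every $\epsilon>0$ there is a neighborhood of $\rho$ on which
\begin{equation}\label{slow}
\|e^{t\nu}\|\leq C_\epsilon e^{\epsilon|t|}\qquad(t\in\rr,\ \lambda\in\mathcal A).
\end{equation}

\subsection{Splitting on sectors}

We need the classical sectorial splitting in a form which is uniform as $\lambda\to0$.

\begin{lemma}\label{sector}
Suppose $A$ is bounded and holomorphic in $z$, in a bounded parameter $\lambda$, and in other parameters, and that $A^{\rm off}=O(|\lambda||z|^k)$. Given directions of $z$ and of $\lambda$, there are a small sector in $z$ and an interval of $\arg\lambda$ around them, on which \eqref{split} has a holomorphic solution $Y=O(|\lambda||z|^k)$.
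\end{lemma}
\begin{proof}
Put $\zeta=-\log z$, and let $\im\zeta=\vartheta$ be the given direction. We work on the convex region
$$|\im\zeta-\vartheta|\leq\min\{\eta_2,\ \eta_1(\re\zeta-T)\}.$$
Choose $\eta_1$ small, then $\eta_2\ll\eta_1$, then an interval for $\arg\lambda$ of length $\ll\eta_2$, and finally $T$ large. On the block with $f=q-\tilde q$, the left side of \eqref{split} has the right inverse
$$g\mapsto\lambda^{-1}\int_\zeta^{*}e^{(f(\zeta')-f(\zeta))/\lambda}g(\zeta')\,d\zeta'.$$

To specify the path, let $\omega$ be the limiting phase of $\partial_\zeta f/\lambda$ in the given directions. If $\re\omega<0$, go horizontally to infinity. If $\re\omega>0$, go straight to the vertex. If $\omega=\pm i$, go with slope $\pm\eta_1$ to the edge $\im\zeta=\vartheta\pm\eta_2$, and follow that edge to infinity. The endpoint does not depend on $\zeta$, so the integral is holomorphic.

In each case $\re(f/\lambda)$ decreases along the path at a rate at least $ce^T/|\lambda|$, with $c>0$ independent of $T$. For the norm $\sup|Y|/(|\lambda||z|^k)$, the integral operator thus has norm at most $(ce^T-k\sup|\lambda|)^{-1}$. For large $T$, equation \eqref{split} becomes a fixed point problem for a contraction of the unit ball.
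\end{proof}

\subsection{Uniform approximation by the model}

Define diagonal matrices $n$ and $m$, acting on $V_u$ by the scalars
\begin{align*}
n_u&=e^{\lambda\overline q}\,|z|^{a+2\lambda\overline\alpha},\\
m_u&=e^{q/\lambda}z^{\fe_\lambda(u)/\lambda}n_u
=e^{q/\lambda+\lambda\overline q}\,z^{\alpha/\lambda-a/2}\,\overline z{}^{\lambda\overline\alpha+a/2}.
\end{align*}
Note that $m^\sigma=m^{-1}$, and that $\log|m_u|$ is a harmonic function of $z$.

\begin{proposition}\label{approx}
There is $\delta>0$ such that, for $s$ near $\rho$ and $z$ in a fixed small punctured disc, $F_z(s)$ has a holomorphic frame $\Phi$ over $\Delta$ with the following properties.
\begin{enumerate}
\item Its Gram matrix is $Ge^{-t\nu}+O(e^{-\delta t})$ on $\mathcal A$.
\item For $|\lambda|=\ell$, on every sector of a fixed small opening there is a flat frame $\iota$ splitting the Stokes filtration such that
$$\Phi=\iota\,m\,z^{\nu}\bigl(1+O(e^{-\delta t})\bigr).$$
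\end{enumerate}
\end{proposition}
\begin{proof}
{\em The covering.} Cover a slightly larger disc than $\Delta$ by finitely many small discs $U_i$ with centers $\lambda_i$, where $\lambda_0=0$. Over $U_i$ we use the chart around $\Qq^{(\lambda_i)}$ in which the $\Vv_u$ were defined. If the discs are small, there is $\delta_0>0$ such that
\begin{equation}\label{gap}
\fp_{\lambda_i}(u)>\fp_{\lambda_i}(u')\ \Longrightarrow\ \fp_\lambda(u)-\fp_\lambda(u')\geq\delta_0\qquad(\lambda\in U_i).
\end{equation}
We may assume that the closures of the overlaps avoid $\Lambda\cup\{0\}$. Indeed, choose $U_0$ first, with boundary avoiding $\Lambda$, then discs around the finitely many remaining resonant points, and then the others.

{\em Local frames.} Over $U_i$, lift the frame of each $V_u(s)$ to $P_{\fp_{\lambda_i}(u)}\widehat F_q$. This gives a formal frame $\widehat v_i$. The formal decomposition converges at $\lambda=0$, so we can take $\widehat v_0$ convergent there. Fix a large integer $k$, and choose a convergent frame $v_i$ agreeing with $\widehat v_i$ to much higher order than $k$, with $v_0=\widehat v_0$ at $\lambda=0$. The off-diagonal part of the connection matrix is then divisible by $\lambda$ and by a high power of $z$.

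Apply Lemma \ref{sector}, after multiplying the basis vectors by powers of $z$ to get a frame of $P_0$. Around each direction of $z$ we obtain a sector $\Sigma$, a finite covering of the circle of $\arg\lambda$ by intervals $I_l$, and frames
$$v_{il}=v_i\bigl(1+O(|\lambda||z|^k)\bigr)\qquad(z\in\Sigma,\ \lambda\in U_i,\ \arg\lambda\in I_l)$$
in which the connection is block diagonal. We use them only for $z$ in the middle half of $\Sigma$. Finitely many such smaller sectors cover the punctured disc. We claim that on overlaps
\begin{equation}\label{cocycle}
(v_{il}n)^{-1}(v_{i'l'}n)=1+O(|\lambda||z|^{\delta_0}).
\end{equation}

{\em The case $i=i'$.} The matrix $g=v_{il}^{-1}v_{il'}$ is $1+O(|\lambda||z|^k)$. Its block $(q,\tilde q)$, multiplied by $e^{(q-\tilde q)/\lambda}$, solves a linear system with at most logarithmic poles in the frames of $P_0$. So for fixed parameters this product is either zero or bounded below by a power of $|z|$.

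A nonzero block therefore forces $e^{-(q-\tilde q)/\lambda}$ to have moderate growth on $\Sigma$. Then $\re((q-\tilde q)/\lambda)\geq0$ on the middle half of $\Sigma$, for $|z|$ below a bound independent of $\lambda$. Conjugation by $n$ multiplies this block by bounded powers of $|z|$ and by $\exp(-\lambda\overline{(q-\tilde q)})$. The last factor has modulus at most $1$. This gives \eqref{cocycle} for large $k$.

{\em The case $i\neq i'$.} Let $\lambda$ lie in a compact subset of $\Gm-\Lambda$. Then $V_u(s)$ lifts canonically to a spectral summand of $\widehat F_q$. We get a formal frame $\widehat v$, independent of $i$, with connection matrix $\dot Q+R$ where $R$ is constant in $z$.

Write $\widehat v_i=\widehat v(1+Z)$. The matrix $Z$ is block diagonal in $q$. Its block from $V_u$ to $V_{u'}$ involves only powers $z^b$ with $\fp_{\lambda_i}(u')-b<\fp_{\lambda_i}(u)$. After conjugation by $n$, such a term has size $|z|^{b+\fp_\lambda(u)-\fp_\lambda(u')}\leq|z|^{\delta_0}$, by \eqref{gap}.

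By the asymptotic existence theorem with parameters \cite{Sibuya}, \cite[Chapter 3]{wild}, locally in $\lambda$ and $\arg z$ there is a frame $v$, uniformly asymptotic to $\widehat v$, whose connection matrix is exactly $\dot Q+R$. The frame $\iota=ve^{-Q/\lambda}z^{-R/\lambda}$ is flat and splits the Stokes filtration, and $vn=\iota mz^\nu$. The estimate for $Z$ controls the diagonal blocks of $v^{-1}v_{il}$. The off-diagonal blocks vanish to high order, and the argument of the previous case applies to them. Hence
\begin{equation}\label{compare}
v_{il}n=\iota mz^\nu\bigl(1+O(|z|^{\delta_0})\bigr).
\end{equation}
This finishes the proof of \eqref{cocycle}.

{\em Patching.} Fix $z$. Take a partition of unity $\chi_i(\lambda)\chi'_l(\arg\lambda)$, whose derivatives are $O(|\lambda|^{-1})$, and put $\Phi'=\sum\chi_i\chi'_l\,v_{il}n$. By \eqref{cocycle}, this is a frame, continuous at $\lambda=0$, and $\Phi'^{-1}\overline\partial_\lambda\Phi'=O(|z|^{\delta_0})$.

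The Cauchy transform is bounded on bounded functions on a disc. A Neumann series therefore gives a continuous $g=1+O(|z|^{\delta_0})$ such that $\Phi=\Phi'g$ is holomorphic for $\lambda\neq0$, and hence also at $0$. By \eqref{compare}, property (2) holds on both boundary circles of $\mathcal A$.

{\em The Gram matrix.} The pairing of $\iota(\lambda)$ with $\iota(\sigma\lambda)$ is constant in $z$. Since $s$ is real, the two Stokes filtrations are dual to each other, and the pairing induced on the graded spaces is $G$. So the matrix of this pairing is $GS$, where $S-1$ has only blocks $(q,\tilde q)$ for which $e^{-(q-\tilde q)/\lambda}$ decays on the sector. The matrix $S$ is continuous in the parameters. On a smaller sector, $m^{-1}Sm-1$ is thus uniformly smaller than any power of $|z|$.

On $\partial\mathcal A$ the Gram matrix of $\Phi$ is consequently
$$\bigl(1+O(|z|^{\delta_0})\bigr)\,Ge^{-t\nu}\,\bigl(1+O(|z|^{\delta_0})\bigr).$$
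Now \eqref{slow} and the maximum principle give (1), with $\delta=\delta_0/4$.
\end{proof}

The next statement is the one-variable twistor nilpotent orbit theorem \cite{tame,terp}. We include a proof in our conventions.

\begin{corollary}\label{orbit}
There is $T_0$ such that $V^t(\rho)$ is positive for all $t\geq T_0$, at every puncture.
\end{corollary}
\begin{proof}
Take a frame over $\Delta$ splitting the weight filtration of $V(\rho)$, and multiply its vectors of weight $k$ by $t^{-k/2}$. The pairing vanishes on $W_k\times W_{k'}$ for $k+k'<0$, and $\nu$ lowers weights by $2$. So as $t\to\infty$ the Gram matrix of $V^t(\rho)$ converges to that of $(\gr^WV(\rho))^1$.

By Theorem \ref{hodge}(1), $(\gr^WV(\rho),N)$ is a sum of symmetric powers of $\Oo(1)\oplus\Oo(-1)$ with its nonzero nilpotent map. Reglueing the latter gives the nonsplit extension of $\Oo(1)$ by $\Oo(-1)$, which is trivial.

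By (B), $Ge^{-t\nu}=\beta^\sigma J\beta$ for large $t$, with $\beta^{\pm1}$ bounded by a power of $t$. By (B) and Proposition \ref{approx}(1), $J$ is also the signature of the metric on $E_z$. Thus $J=1$.
\end{proof}

\section{Which real sections are preferred}

\subsection{The Nahm criterion}

Suppose the model of $s$ is trivial on an interval $[T_0,T)$. It is then positive there, by continuity from $T_0$. Write $Ge^{-t\nu}=\beta(t)^\sigma\beta(t)$, with $\beta(t)$ block diagonal in $u$, and let $a_s(t)$ be the Hilbert-Schmidt norm of the Higgs field of the model evaluated on $z\partial_z$.

Apply the derivative bound of Lemma \ref{basic}(1) to flat sections along the positive real ray, for $|\lambda|=\ell$. Together with \eqref{slow} and the maximum principle, it gives, for a fixed $T_1\geq T_0$ and $s$ near $\rho$,
\begin{equation}\label{beta}
\sup_\Delta\|\beta(t)^{\pm1}\|\leq C\exp\Bigl(\epsilon t+C_0\int_{T_1}^ta_s\Bigr)\qquad(T_1\leq t<T).
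\end{equation}
Here $C_0$ depends only on $\ell$, and $C$ is independent of $s$ and $t$. We fix $\epsilon$ small compared with $\delta$.

\begin{proposition}\label{sufficient}
If $s$ is near $\rho$ and $V^t(s)$ is trivial for all $t\geq T_0$ at every puncture, then $s$ is harmonic. Moreover the frames $\Phi$ and their duals have moderate growth for the harmonic metric.
\end{proposition}
\begin{proof}
Near $\rho$ the eigenvalues of the Higgs field of the model are bounded by $\epsilon$. Lemma \ref{basic}(2), on the universal cover of the half-cylinder, gives $a_s(t)\leq C'_r(\epsilon+(t-T_0)^{-1})$. By \eqref{beta} with $T_1=T_0+1$, we get $\|\beta(t)^{\pm1}\|\leq Ce^{\delta t/4}$, with $C$ independent of $s$.

Proposition \ref{approx}(1) and (B) show that $F_z(s)$ is trivial for $t\geq T_2$, where $T_2$ is independent of $s$. They also give the growth statement. The rest of $X$ is relatively compact, so $F_y(s)$ is trivial there once $s$ is close enough to $\rho$.
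\end{proof}

\begin{proposition}\label{necessary}
If $s$ is harmonic and near $\rho$, then $V^t(s)$ is trivial for all $t\geq T_0$ at every puncture.
\end{proposition}
\begin{proof}
Suppose not. There are harmonic sections $s_k\to\rho$ whose models, at one puncture, first fail to be trivial at times $t^*_k$. By Corollary \ref{orbit}, $t_k^*\to\infty$. The function $a_{s_k}$ is unbounded on $[T_0,t^*_k)$. Otherwise \eqref{beta} and Montel's theorem would give a factorization at $t^*_k$.

{\em Renormalization.} By Lemma \ref{basic}(2), $a_\rho(t)\to0$. Choose $T_1$ with $a_\rho<\epsilon$ on $[T_1,\infty)$, and let $t_k$ be the first time after $T_1$ at which $a_{s_k}=\epsilon$. Then $t_k\to\infty$. For $\beta_k=\beta(t_k)$, the bound \eqref{beta} gives $\|\beta_k^{\pm1}\|\leq Ce^{\delta t_k/4}$.

Let $\nu_k=\beta_k\nu\beta_k^{-1}$ be the matrix of $\nu$ in the unitary basis at time $t_k$. It has at most simple poles at $0$ and $\infty$, and $\nu_k^\sigma=\nu_k$. Thus
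$$\nu_k=\lambda^{-1}B_k+H_k-\lambda B_k^*,\qquad H_k=H_k^*,\qquad |B_k|=\epsilon.$$
The constant term $|H_k|^2-2|B_k|^2$ of $\tr\nu_k^2$ tends to $0$. After passing to a subsequence, $\nu_k\to\nu_\infty$, and $B_\infty=\lim B_k$ is nilpotent and nonzero.

Write $t=t_k+\tau$. By Proposition \ref{approx}(1), the Gram matrix of the frame $\Phi\beta_k^{-1}$ of $F_z(s_k)$ converges to $e^{-\tau\nu_\infty}$, uniformly for bounded $\tau$ and all $\arg z$. Since $s_k$ is harmonic, this Gram matrix is $\gamma_k(z)^\sigma\gamma_k(z)$ for some $\gamma_k(z)$ holomorphic and invertible on $\Delta$.

{\em A bound for $\gamma_k$.} The bundle with transition matrix $e^{-\tau\nu_\infty}$ is trivial at $\tau=0$, and hence for all $\tau$ outside a discrete set. Choose $\tau_-<0<\tau_+$ outside that set, as far from $0$ as we like. By (B), the $\gamma_k$ are uniformly bounded on the two circles $\tau=\tau_\pm$.

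Fix $\lambda$ with $|\lambda|=\ell$, and put $b_k(z)=\log|\gamma_k(z,\lambda)|$ on the annulus $\tau_-\leq\tau\leq\tau_+$. On the part of this annulus lying in a small sector, Proposition \ref{approx}(2) gives, with $z_k=e^{-t_k/2}$,
$$\Phi\beta_k^{-1}=\bigl(\iota\,m\,z_k^\nu\beta_k^{-1}\bigr)\,(z/z_k)^{\nu_k}\,(1+o(1)).$$
The last two factors are bounded, as are their inverses. Each column of the first factor is some $m_u$ times a flat section. By Lemma \ref{basic}(1), the logarithm of its norm is subharmonic. So on each such sector, $b_k$ differs from a continuous subharmonic function by at most a constant $C_1$, independent of $k$ and $\lambda$.

Let $M_k<\infty$ be the supremum of $b_k$ on the annulus, and let $C_2$ bound all the $b_k$ on its boundary. Every point lies on the middle ray of one of these sectors of fixed opening. Seen from that point, the two boundary arcs $\tau=\tau_\pm$ have harmonic measure at least some fixed $\omega>0$. If $M_k\geq C_2$, it follows that
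$$M_k\leq2C_1+\omega C_2+(1-\omega)M_k.$$
Hence $M_k\leq C_2+2C_1/\omega$. By the maximum principle, the $\gamma_k(z)$ are uniformly bounded on $\Delta$.

{\em The contradiction.} The Gram matrices converge to an invertible limit, so the $\gamma_k^{-1}$ are bounded on $\mathcal A$, and then on $\Delta$. By Montel's theorem $e^{-\tau\nu_\infty}=\gamma^\sigma\gamma$ for every $\tau\in[\tau_-,\tau_+]$, and so for every real $\tau$. The model defined by $\nu_\infty$ is therefore a harmonic bundle on all of $\cc^*$, with nilpotent Higgs field $B_\infty\,dz/z$. Lemma \ref{basic}(2), applied to arbitrarily large discs in the universal cover, gives $B_\infty=0$. This contradicts $|B_\infty|=\epsilon$.
\end{proof}

\subsection{Comparison with the preferred section}\label{identify}

Let $s$ be harmonic and near $\rho$, with harmonic bundle $E'$. Its Higgs field is that of $s(0)$, so $E'$ is wild of class $\Theta$. Let $\rho'$ be its preferred section.

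By Propositions \ref{sufficient}, \ref{necessary} and \ref{approx}(2), for $|\lambda|=\ell$ the frame $\iota m$ and its dual have moderate growth in the metric of $E'$. The Stokes filtration of $s(\lambda)$ is therefore given by \eqref{growth}. So $s(\lambda)$ and $\rho'(\lambda)$ have the same meromorphic extension for $|\lambda|=\ell$.

The Laurent coefficients of a change of frame between two extensions are holomorphic in $\lambda$. Consequently two families of meromorphic extensions, or of lattices, which agree for uncountably many $\lambda$ in a connected open set, agree on that set. In particular $s$ and $\rho'$ have the same underlying family $(F,\nabla)$.

Compare the eigenvalues of $R$ on $\widehat F_q$. For each KMS element $u'$ of $E'$ there is a KMS element $u=\pi(u')$ of $E$ such that $\fe_\lambda(u')-\fe_\lambda(u)$ is an eigenvalue of $N_u(s)$ for uncountably many $\lambda$, and hence for all $\lambda$. It follows that $u'$ is close to $u$, and that $u$ is unique. All eigenvalues of $N_u(s)$ are of this form.

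For $\lambda\in U_i$ outside a countable set, the lattice $P_a$ of $s$ is the completed sum of the spectral summands belonging to the $u'$ with $\fp_{\lambda_i}(\pi(u'))\leq a$. Fix any $\lambda'\in U_i$. By \eqref{gap}, these $u'$ form an initial segment for the ordering by $\fp_{\lambda'}$. The preceding principle shows that near $\lambda'$ the lattice $P_a$ is a step of the filtration of $\Qq^{(\lambda')}$ for $E'$.

Thus $s$ is obtained from $\rho'$ by assigning to $u'$ the level $\fp_{\lambda_i}(\pi(u'))$. Suppose $u'$ and $u''$ have the same $q$ and the same eigenvalue at $\lambda'$, and $\pi(u')\neq\pi(u'')$. Their new levels are different, since distinct $V_u(s)$ at the same level have disjoint eigenvalues over $U_i$. They are in the correct order by \eqref{gap}.

The assignment is therefore a shift, except at the finitely many $\lambda$ where two distinct elements of one fiber of $\pi$ have the same eigenvalue. At those points the corresponding steps are merged. The part of $\pp^1$ outside $\Delta$ is handled by applying $\sigma$. This proves Theorem \ref{converse}(1).

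If there are no multiplicities, each $V_u^t(s)$ is a line bundle of degree $0$, hence trivial, and $\pi$ is bijective. So every real $s$ near $\rho$ is harmonic and equal to its $\rho'$. This proves Theorem \ref{converse}(2).

\subsection{Multiple KMS elements}

We prove Theorem \ref{converse}(3). Suppose $\fh=\cc$ and $V_u$ has rank $k\geq2$. The discriminant of $N_u(s)$ is an element of $H^0(\pp^1,\Oo(2k(k-1)))$ depending holomorphically on $s\in\srS$. The squares form a closed algebraic subset of this space, so their preimage $\srS'\subset\srS$ is analytic. By Subsection \ref{identify}, for harmonic $s$ the eigenvalues of $N_u(s)$ are sections of $\Oo(2)$, so $s\in\srS'$. As $\srS_\rr$ is totally real of maximal dimension, it suffices to show that $\srS'\neq\srS$ as germs at $\rho$.

Let $\fc_0\subset\fc$ and $\fs_0\subset\fs$ be the traceless parts of the $u$-components. Since $\fh=\cc$, the bundle $\fc_0$ is a direct summand of $K$. The map $T_\rho\to\fc_0$ is surjective and its kernel has weights $\geq0$, so it is surjective on global sections. The weights of $\fc_0$ are at least $2$, so its sections realize every $1$-jet at $\lambda=0$.

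Let $\xi_0$ be the $\fs_0$-component of the function $\xi$ of Subsection \ref{completion}, near $\rho(0)$. We have shown that the map sending $s\in\srS$ to the $1$-jet of $\xi_0\circ s$ at $0$ is a submersion at $\rho$.

Arbitrarily close to the nilpotent matrix $N_u$ there are traceless matrices with exactly one repeated eigenvalue, belonging to a single Jordan block of size $2$. At such a matrix the discriminant vanishes and has nonzero differential. By transversality such points also occur in the slice $N_u+\fs_0$, with nonzero differential along the slice. Prescribing a small $1$-jet through one of them, transverse to the discriminant, we obtain sections arbitrarily close to $\rho$ whose discriminant has a simple zero at $\lambda=0$. They are not in $\srS'$. \qed

\subsection{Analytic dependence}

Suppose $E$ is irreducible and its KMS spectrum has no multiplicities. Fix $\lambda\in\aaaa^1$. Let $Z_\lambda$ be the germ at $\rho(\lambda)$ of the moduli space of unframed filtered $\lambda$-connections of class $\Theta$ with fixed levels; the residual eigenvalues are allowed to vary. Let $\Pi$ be the space of small shifts $c$ preserving the parabolic degree, that is, with $\sum_u c(u)/d_q=0$, the sum being as in the definition of $\fg$.

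\begin{corollary}\label{analytic}
Taking the filtered $\lambda$-connection and the levels of a preferred section gives an isomorphism of real analytic germs
$$\srS_\rr/U(r)\cong Z_\lambda\times\Pi.$$
In particular, near $E$ the harmonic metric depends real analytically on the meromorphic Higgs bundle of class $\Theta$ and on its parabolic levels.
\end{corollary}
\begin{proof}
The group $U(r)/U(1)$ acts freely, and the quotient has tangent space $H^0(T_\rho/W_0)^\sigma$. For real $s$ we have $N_u(s)=\fe_\bullet(u')-\fe_\bullet(u)$, with $u'$ depending real analytically on $s$. The map sends $s$ to the pair formed by $s(\lambda)$ and the shift $c(u)=\fp_\lambda(u')-\fp_\lambda(u)$. The residue theorem gives $\sum N_u(s)/d_q=0$, so $c\in\Pi$.

The derivative respects the sequence $0\to H\to T_\rho/W_0\to K\to0$. Evaluation $H^0(H)^\sigma\to H_\lambda$ is bijective: the real dimensions agree, and a section of $H$ vanishing at $\lambda$ and $\sigma(\lambda)$ is zero. On $H^0(K)^\sigma$ the derivative is given by the maps $(a,\alpha)\mapsto(\fe_\lambda,\fp_\lambda)$, and is a bijection onto $K_\lambda\times T_0\Pi$. The inverse function theorem gives the isomorphism.

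The metric at $y$ is the Hermitian form on $H^0(\pp^1,F_y(s))$, which is real analytic in $(s,y)$. By Theorem \ref{converse}(2), it is the harmonic metric adapted to the corresponding filtered Higgs bundle.
\end{proof}

\end{document}
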